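\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{Existence and uniqueness for degenerate parabolic equations\\
without optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Agueh's existence and uniqueness theorem for
\[
\partial_t\rho=\dv\big\{\rho\,\nabla c^\star[\nabla(F'(\rho)+V)]\big\}
\]
with no-flux boundary conditions. Each time step is a convex minimization in a
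Sobolev space, and a single chain rule yields both the identification of the flux
and uniqueness. For $V=0$ we obtain the theorem in full. For general $V$ the
original statement is false: we give two counterexamples and prove a corrected
statement.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the doubly degenerate parabolic problem
\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
\partial_t\rho=\dv J,\quad J=\rho\,\nabla c^\star[\nabla(F'(\rho)+V)]
 &\text{on }(0,\infty)\times\Omega,\\[2pt]
J\cdot\nu=0&\text{on }(0,\infty)\times\partial\Omega,\\[2pt]
\rho(0)=\rho_0&\text{on }\Omega.
\end{array}\right.
\end{equation}
The unknown $\rho$ is a mass density, $\nu$ is the outer normal, and $c^\star$ is
the Legendre transform of a convex cost $c$. The evolution dissipates the free
energy
\[
E(\rho)=\int_\Omega\big(F(\rho)+V\rho\big)\dd x .
\]
Familiar special cases are
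\begin{itemize}
\item the Fokker--Planck equation: $c(z)=|z|^2/2$ and $F(r)=r\ln r$;
\item the porous-medium and fast diffusion equations: $c(z)=|z|^2/2$ and
$F(r)=r^m/(m-1)$;
\item the equations $\partial_t\rho=\Delta_p\rho^n$: $c(z)=|z|^q/q$, $V=0$, and
$F$ a multiple of a power or of $r\ln r$.
\end{itemize}

Alt and Luckhaus \cite{AL} solved equations of this kind under a strong
monotonicity condition on the flux, and Otto \cite{Otto} proved $L^1$-contraction
in their setting. Agueh \cite{A} replaced strong monotonicity by a growth condition
on $c$. His main results, Theorems 3.11 ($V=0$) and 3.12 (convex $V$), assert that
if $\rho_0$ and $1/\rho_0$ are bounded, then \eqref{pde} has a unique weak solution
with $\rho$ and $1/\rho$ bounded. (All our references to \cite{A} are to its arXiv
version.) He constructs the solution by the scheme of Jordan, Kinderlehrer and Otto
\cite{JKO}. This takes optimal maps, their Jacobian equation, displacement
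convexity, a regularization of the cost, and estimates of space and time
translates. Uniqueness is written out when $\partial_t\rho\in L^1$, with a
reference to \cite{Otto} for the rest. Figalli, Gangbo and Yolcu \cite{FGY} later
treated $x$-dependent Lagrangians by De Giorgi's interpolation. Caillet and
Santambrogio \cite{CS} treated power costs, with $V=0$ and more general $F$ and
$\rho_0$, by a chain rule in Wasserstein space. Both works also rest on optimal
transport. When $F''>0$, one can instead truncate the coefficients and appeal to
pseudomonotone operators \cite{L}, which moves the work into Galerkin
approximations, a fixed point theorem and a compactness lemma.

We use none of these tools. Our proof needs the direct method, Rellich's theorem
and ordinary convexity, and it gives the following.
\begin{itemize}
\item For $V=0$ we prove Agueh's theorem in full (Theorem \ref{thm0}).
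\item For $V\ne0$ his theorem is false as stated: a solution need not exist, and
when one exists $1/\rho$ need not be bounded (Remark \ref{counter}). The cause is
that \cite{A} applies a maximum principle with constant bounds, although constants
are no longer stationary. We prove existence under a condition (U), and the bound
on $1/\rho$ under a further condition (L) (Theorem \ref{thmV}). Both conditions
hold for every $V$ if $F'$ maps onto $\R$, and (U) holds for every $V$ if $F$ is
superlinear.
\end{itemize}
Two points are left aside when $V\ne0$. We make no existence claim when (U) fails.
We also do not prove uniqueness when $d=1$, $V$ is not affine and $F''$ has zeros.
The uniqueness argument of \cite{A} misses this case as well, since it uses a bound
on $(F^\star)''$.

The proof has four steps, which we describe for $V=0$.

\smallskip\noindent
{\bf Step 1.} We take $w=F'(\rho)$ as the unknown and freeze the factor $\rho$ in
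the flux at the previous time:
\[
\frac{\rho_i-\rho_{i-1}}h=\dv\{\rho_{i-1}\nabla c^\star(\nabla w_i)\},
\qquad w_i=F'(\rho_i).
\]
This is exactly the Euler--Lagrange equation of a convex functional of $w_i$.
Truncating $w_i$ gives the maximum principle, and testing with $w_i$ gives the
energy inequality (Proposition \ref{step}).

\smallskip\noindent
{\bf Step 2.} The subgradient inequality, applied forward and backward in time,
gives a chain rule for every convex integral functional of $\rho$. It holds at
every time, including $t=0$ (Lemma \ref{chain}).

\smallskip\noindent
{\bf Step 3.} Weak convergence of the fluxes makes the densities converge in the
dual of $W^{1,p}$, and the monotonicity of $F'$ turns this into strong convergence
(Lemma \ref{strong}). The chain rule for $E$ then identifies the limiting flux
(Proposition \ref{closure}).

\smallskip\noindent
{\bf Step 4.} The same chain rule, applied to an approximation of the $L^1$
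distance, gives uniqueness (Proposition \ref{contraction}).

\smallskip
These devices have precedents. The simplification lies in combining them so that
nothing else is needed. Frozen mobilities are used in numerical analysis; see
\cite{MW} and the discussion in \cite{CGT}. A convex minimization at each step is
used for doubly nonlinear equations in \cite{BDMS}, and stationary barriers are
used for transport schemes in \cite{JKT}. Lemma \ref{chain} is a version of the
integration by parts formulas of \cite{AL,Otto}. The compactness argument is in the
spirit of \cite{ACM}, and the flux is identified by Minty's method, as in
\cite{L,A}. Step 4 is Otto's doubling of the time variable \cite{Otto}, which
derives from Kru\v zkov's work.

\bigskip\noindent{\bf\large Notations}
\begin{itemize}
\item $\Omega\subset\R^d$ is a bounded Lipschitz domain, and
$\Omega_T=(0,T)\times\Omega$.
\item $p=q/(q-1)$, with $q$ as in (HC) below, and $a=\nabla c^\star$.
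\item $\W$ is the set of functions that lie in $L^p(0,T;W^{1,p}(\Omega))$ for every
$T<\infty$.
\item $F'(0)$ and $F'(\infty)$ denote the limits of $F'$, which may be infinite.
\end{itemize}

\noindent{\bf\large Definitions}

\medskip\noindent
{\bf Continuity equation.} Let $\rho\in L^\infty(\Omega_\infty)$, and let
$J\in L^q(\Omega_T;\R^d)$ for every $T<\infty$. The pair $(\rho,J)$ solves the
continuity equation with datum $\rho_0$ if
\begin{equation}\label{weak}
\int_{\Omega_\infty}\big(-\rho\,\partial_t\xi+J\cdot\nabla\xi\big)
=\int_\Omega\rho_0\,\xi(0)\qquad\text{for all }\xi\in C^2_c(\R\times\R^d).
\end{equation}
After changing $\rho$ on a null set of times, this is equivalent to
\begin{equation}\label{ce}
\int_\Omega(\rho(t)-\rho_0)\psi=-\int_{\Omega_t}J\cdot\nabla\psi
\qquad\text{for all }t\ge0,\ \psi\in W^{1,p}(\Omega)
\end{equation}
(Proposition \ref{app}(ii)). We always use this representative, for which
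$t\mapsto\rho(t)$ is weakly-$\star$ continuous in $L^\infty(\Omega)$.

\medskip\noindent
{\bf Weak solutions.} A weak solution of \eqref{pde} is a bounded function
$\rho\ge0$ such that $F'(\rho)\in\W$ and \eqref{weak} holds with
$J=\rho\,a(\nabla(F'(\rho)+V))$. It is \emph{nondegenerate} if
$1/\rho\in L^\infty(\Omega_\infty)$. The solutions in the theorems of \cite{A} are
exactly the nondegenerate ones.

\bigskip\noindent{\bf\large Assumptions}

\medskip\noindent
The following hold throughout.
\begin{itemize}
\item[(HC)] $c$ is strictly convex, $c(0)=0$, and
$\beta|z|^q\le c(z)\le\alpha(|z|^q+1)$ on $\R^d$, where $\alpha,\beta>0$ and $q>1$.
\item[(HF)] $F:[0,\infty)\to\R$ is strictly convex, and of class $C^2$ on
$(0,\infty)$.
\item[(HV)] $V$ is Lipschitz on $\overline\Omega$.
\item[(H0)] $\rho_0$ is a probability density with
$\rho_0+1/\rho_0\in L^\infty(\Omega)$.
\end{itemize}
Agueh assumes more: $\Omega$ is smooth and convex; $c$ is $C^1$; $V$ is convex,
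nonnegative and $C^1$; $F$ is either superlinear, or decreasing with $F(r)/r\to0$
at infinity; and
\begin{itemize}
\item[(HM)] $F(0)=0$, and $x\mapsto x^dF(x^{-d})$ is convex on $(0,\infty)$.
\end{itemize}
Of these we use only (HM), and only to know that $F''>0$ when $d\ge2$.

By Proposition \ref{app}(i), $a$ is continuous and monotone, and for some
$\lambda,\Lambda>0$,
\begin{equation}\label{growth}
a(z)\cdot z\ge c^\star(z)\ge\max(0,\lambda|z|^p-\alpha),\qquad
|a(z)|\le\Lambda|z|^{p-1}.
\end{equation}
Finally, put $k_-=\essinf(F'(\rho_0)+V)$ and $k_+=\esssup(F'(\rho_0)+V)$. The two
conditions announced above are
\[
\text{(U)}\quad k_+-\min V<F'(\infty),\qquad\qquad
\text{(L)}\quad k_--\max V>F'(0).
\]
Both are automatic when $V=0$.

\section{Calculus of variations on $W^{1,p}(\Omega)$}

We assume (U) in Sections 2.1, 2.3, 3.1 and 3.2. On the interval
$I=[k_--\max V,\,k_+-\min V]$ define
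\[
b(s)=(F')^{-1}(s)\ \text{ if }s>F'(0),\qquad b(s)=0\ \text{ if }s\le F'(0),
\]
and extend $b$ by constants to a continuous nondecreasing function on $\R$. Let
$[N,M]$ be its range. Then $N>0$ exactly when (L) holds. If $N=0$, then $F'(0)$ is
finite, and we replace $F(0)$ by $F(0+)$, which does not affect \eqref{pde}. Thus
$F\in C^1([N,M])$, and for $s\in I$ and $r\in[N,M]$,
\begin{equation}\label{sub}
F'(b(s))=\max(s,F'(0)),\qquad F(r)\ge F(b(s))+s\,(r-b(s)).
\end{equation}
The definition of $k_\pm$ shows that $g=\rho_0$ satisfies
\begin{equation}\label{barrier}
b(k_--V)\le g\le b(k_+-V).
\end{equation}
We carry along a parameter $\varepsilon\in[0,1]$. It is needed only when (L) fails,
and a reader interested in $V=0$ may take $\varepsilon=0$ everywhere.

\subsection{A convex minimization problem}

\begin{prop}[One time step]\label{step}
Let $h>0$ and $N+\varepsilon>0$, and let $g$ satisfy \eqref{barrier}. There is
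$w\in W^{1,p}(\Omega)$ with $k_-\le w\le k_+$ such that $\rho=b(w-V)$ and
$J=(g+\varepsilon)\,a(\nabla w)$ satisfy
\begin{align}
\int_\Omega(\rho-g)\psi&=-h\int_\Omega J\cdot\nabla\psi
 \qquad\text{for all }\psi\in W^{1,p}(\Omega),\label{el}\\
E(\rho)-E(g)&\le-h\int_\Omega J\cdot\nabla w.\label{ei}
\end{align}
In particular, $\rho$ again satisfies \eqref{barrier}.
\end{prop}

\begin{proof}
Let $B$ be a primitive of $b$, and consider the convex continuous functional
\[
\mathcal I(w)=\int_\Omega\big[h(g+\varepsilon)\,c^\star(\nabla w)+B(w-V)-gw\big]
\]
on $W^{1,p}(\Omega)$. By \eqref{barrier}, the function $s\mapsto B(s-V(x))-g(x)s$
is nonincreasing for $s\le k_-$ and nondecreasing for $s\ge k_+$. Also
$c^\star\ge0=c^\star(0)$. Hence truncating $w$ to $[k_-,k_+]$ does not increase
$\mathcal I(w)$. A truncated minimizing sequence is bounded in $W^{1,p}(\Omega)$ by
\eqref{growth}, so $\mathcal I$ has a global minimizer $w$ with values in
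$[k_-,k_+]$. Its Euler--Lagrange equation is \eqref{el}. By \eqref{sub} we have
$E(\rho)-E(g)\le\int_\Omega(\rho-g)w$, so \eqref{el} with $\psi=w$ gives
\eqref{ei}.
\end{proof}

\subsection{Energy identity}

\begin{lemma}[Chain rule]\label{chain}
Let $(\rho,J)$ satisfy \eqref{ce}, with $\rho$ taking values in a compact interval
$K$. Let $\Phi:\Omega\times K\to\R$ be bounded, measurable in $x$, and continuous
and convex in $r$. Suppose that $\phi\in\W$ and that $\phi(t,x)$ is a subgradient
of $\Phi(x,\cdot)$ at $\rho(t,x)$ for a.e.\ $(t,x)$. Then
$e(t)=\int_\Omega\Phi(x,\rho(t,x))\dd x$ satisfies
\[
e(t)=e(0)-\int_{\Omega_t}J\cdot\nabla\phi\qquad\text{for every }t\ge0.
\]
\end{lemma}

\begin{proof}
For a.e.\ $t$ and every $s\ge0$, convexity and \eqref{ce} give
\begin{equation}\label{key}
e(s)-e(t)\ge\int_\Omega\phi(t)\,(\rho(s)-\rho(t))
=-\int_\Omega\nabla\phi(t)\cdot\Big(\int_t^sJ(\tau)\dd\tau\Big).
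\end{equation}
Take $s=t\pm h$, divide by $h$, and let $h\downarrow0$. The time averages of $J$
converge to $J$ in $L^q$, locally in time. The two signs give opposite
inequalities, so $e'=-\int_\Omega J\cdot\nabla\phi$ in $\mathcal D'(0,\infty)$.
Thus $e$ agrees a.e.\ with a primitive $\bar e\in C([0,\infty))$ of the right-hand
side.

It remains to show that $e(s)=\bar e(s)$ for every $s\ge0$. Since $\rho$ is weakly
continuous and $\Phi$ is convex, $e$ is lower semicontinuous, so
$e(s)\le\bar e(s)$. Averaging \eqref{key} over $t\in(s,s+h)$ and using H\"older's
inequality, we get
\[
e(s)\ge\frac1h\int_s^{s+h}\bar e
-\|\nabla\phi\|_{L^p((s,s+h)\times\Omega)}\,\|J\|_{L^q((s,s+h)\times\Omega)}.
\]
The right-hand side tends to $\bar e(s)$ as $h\downarrow0$.
\end{proof}

\subsection{Approximate solutions}

Put $[t]_h=h\lceil t/h\rceil$ for $h>0$, and $[t]_0=t$. For $h\ge0$, an
\emph{$(h,\varepsilon)$-solution} is a pair $(\rho,w)$ with the following
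properties. First, $w\in\W$, $k_-\le w\le k_+$, and $\rho=b(w-V)$ a.e.\ in
$\Omega_\infty$. Second, $\rho(t)$ is defined for every $t\in\R$, takes values in
$[N,M]$, and equals $\rho_0$ for $t\le0$. Third, with
\[
\mu(t)=\rho(t-h)+\varepsilon,\qquad J=\mu\,a(\nabla w),
\]
we have, for all $t\ge0$ and $\psi\in W^{1,p}(\Omega)$,
\begin{align}
\int_\Omega(\rho(t)-\rho_0)\psi&=-\int_0^{[t]_h}\!\!\int_\Omega J\cdot\nabla\psi,
 \label{A1}\\
E(\rho(t))+\int_{\Omega_t}J\cdot\nabla w&\le E(\rho_0).\label{A2}
\end{align}
If $(\rho,w)$ is a $(0,0)$-solution, then $\rho$ is a weak solution of \eqref{pde}.
Indeed $F'(\rho)=\max(w-V,F'(0))\in\W$, and $\nabla(F'(\rho)+V)=\nabla w$ a.e.\ on
$\{\rho>0\}$.

\begin{prop}\label{approx}
If $N+\varepsilon>0$, there is an $(h,\varepsilon)$-solution for every $h>0$, and
$\|\nabla w\|_{L^p(\Omega_T)}$ is bounded independently of $h$, for each
$T<\infty$.
\end{prop}

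\begin{proof}
Iterate Proposition \ref{step}, starting from $g=\rho_0$, and use the $i$-th pair
$(\rho,w)$ on the interval $((i-1)h,ih]$. Summing \eqref{el} and \eqref{ei} gives
\eqref{A1} and \eqref{A2}, since $J\cdot\nabla w\ge0$. By \eqref{growth},
$J\cdot\nabla w\ge(N+\varepsilon)(\lambda|\nabla w|^p-\alpha)$. The bound now
follows from \eqref{A2}, because $F$ is bounded on $[N,M]$.
\end{proof}

\section{Existence and uniqueness of solutions}

In Sections 3.1 and 3.2, $(\rho_n,w_n)$ are $(h_n,\varepsilon_n)$-solutions such
that
\begin{equation}\label{seq}
h_n\to0,\qquad\varepsilon_n\to\varepsilon,\qquad
\sup_n\|\nabla w_n\|_{L^p(\Omega_T)}<\infty\ \text{ for every }T<\infty.
\end{equation}
By \eqref{growth}, the fluxes $J_n=\mu_na(\nabla w_n)$ are bounded in
$L^q(\Omega_T)$. Passing to a subsequence, we may assume that
$w_n\rightharpoonup w$ in $L^p(0,T;W^{1,p}(\Omega))$ and $J_n\rightharpoonup J$ in
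$L^q(\Omega_T)$ for every $T$. The right-hand side of \eqref{A1} then converges for
all $t$ and $\psi$. So, for every $t$, $\rho_n(t)$ converges weakly-$\star$ in
$L^\infty(\Omega)$ to some $\rho(t)$ with values in $[N,M]$, and $(\rho,J)$
satisfies \eqref{ce}.

\subsection{Strong convergence of the densities}

\begin{lemma}\label{strong}
We have $\rho=b(w-V)$ a.e. Moreover $\rho_n\to\rho$ and
$\mu_n\to\mu:=\rho+\varepsilon$ in $L^1(\Omega_T)$, for every $T<\infty$.
\end{lemma}

\begin{proof}
By Rellich's theorem, the unit ball of $W^{1,p}(\Omega)$ is relatively compact in
$L^1(\Omega)$. Hence $\|\rho_n(t)-\rho(t)\|_{(W^{1,p})'}\to0$ for every $t$, and by
dominated convergence this norm tends to $0$ in $L^q(0,T)$. With
$\bar\rho=b(w-V)$, it follows that
\[
\int_{\Omega_T}(\rho_n-\bar\rho)(w_n-w)
=\int_{\Omega_T}(\rho_n-\rho)(w_n-w)+\int_{\Omega_T}(\rho-\bar\rho)(w_n-w)
\longrightarrow0 .
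\]
Since $b$ is nondecreasing and uniformly continuous, the integrand on the left is
nonnegative, and for each $\kappa>0$ it exceeds a positive constant, independent of
$n$, on $\{|\rho_n-\bar\rho|\ge\kappa\}$. So $\rho_n\to\bar\rho$ in measure, hence
in $L^1(\Omega_T)$, and $\rho=\bar\rho$. The convergence of $\mu_n$ follows from
the continuity of translations in $L^1$.
\end{proof}

\subsection{Identification of the nonlinear term}

\begin{prop}\label{closure}
Under \eqref{seq}, the limit $(\rho,w)$ is a $(0,\varepsilon)$-solution. In
particular, a $(0,\varepsilon)$-solution exists whenever $N+\varepsilon>0$.
\end{prop}

\begin{proof}
By \eqref{sub} and Lemma \ref{strong}, the chain rule applies to
$\Phi(x,r)=F(r)+V(x)r$ and $\phi=w$. It gives \eqref{A2} for the limit, with
equality, so we only have to show that $J=\mu\,a(\nabla w)$. From \eqref{A2} for
$(\rho_n,w_n)$ and the weak lower semicontinuity of $E$,
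\begin{equation}\label{limsup}
\limsup_n\int_{\Omega_T}J_n\cdot\nabla w_n\le E(\rho_0)-E(\rho(T))
=\int_{\Omega_T}J\cdot\nabla w .
\end{equation}
Let $z\in L^p(\Omega_T;\R^d)$. The $\mu_n$ are uniformly bounded, so
$\mu_na(z)\to\mu a(z)$ in $L^q(\Omega_T)$ by Lemma \ref{strong}. The monotonicity
of $a$ and \eqref{limsup} give
\[
0\le\limsup_n\int_{\Omega_T}(J_n-\mu_na(z))\cdot(\nabla w_n-z)
\le\int_{\Omega_T}(J-\mu a(z))\cdot(\nabla w-z).
\]
Take $z=\nabla w-\theta y$, divide by $\theta>0$, and let $\theta\downarrow0$. We
obtain $\int_{\Omega_T}(J-\mu a(\nabla w))\cdot y\ge0$ for every
$y\in L^p(\Omega_T;\R^d)$, so $J=\mu a(\nabla w)$. The last assertion follows from
Proposition \ref{approx}.
\end{proof}

\subsection{Contraction in $L^1$}

We allow a general mobility $\omega$, because the one-dimensional case will use
$\omega\equiv1$.

\begin{prop}\label{contraction}
Let $K$ be a compact interval, let $f:K\to\R$ be continuous and strictly
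increasing, and let $\omega:K\to[0,\infty)$ satisfy
$|\omega(r)-\omega(r')|\le L|f(r)-f(r')|$. For $i=1,2$, let $\rho_i$ take values in
$K$, with $u_i=f(\rho_i)\in\W$, and solve the continuity equation with flux
$J_i=\omega(\rho_i)a_i$, where $a_i=a(\nabla u_i+\nabla V)$. Then
$t\mapsto\|\rho_1(t)-\rho_2(t)\|_{L^1(\Omega)}$ is nonincreasing on $[0,\infty)$.
\end{prop}

\begin{proof}
Let $\Phi$ be a primitive of $f$. By Lemma \ref{chain}, $\int_\Omega\Phi(\rho_i(t))$
is continuous in $t\ge0$. Together with the weak continuity of $\rho_i$, this gives
\[
\int_\Omega\big[\Phi(\rho_i(s))-\Phi(\rho_i(t))
-f(\rho_i(t))(\rho_i(s)-\rho_i(t))\big]\to0\qquad\text{as }s\to t .
\]
Since $\Phi$ is strictly convex and $K$ is compact, $\rho_i(s)\to\rho_i(t)$ in
measure. Hence $D(t,s)=\|\rho_1(t)-\rho_2(s)\|_{L^1(\Omega)}$ is continuous on
$[0,\infty)^2$.

For $\delta>0$ put
\[
\eta_\delta(v)=\max(-1,\min(1,v/\delta)),\qquad
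H_\delta(r,r')=\int_{r'}^r\eta_\delta(f(\tau)-f(r'))\dd\tau .
\]
Then $H_\delta$ is convex in $r$, and $H_\delta(r,r')\to|r-r'|$ boundedly as
$\delta\downarrow0$. Write $v=u_1(t,x)-u_2(s,x)$. For a.e.\ $s$, apply Lemma
\ref{chain} to $\rho_1$ with $\Phi(x,r)=H_\delta(r,\rho_2(s,x))$ and
$\phi=\eta_\delta(v)$. Do the same with the two solutions exchanged, and add. Since
$\eta_\delta$ is odd, we get, in $\mathcal D'((0,\infty)^2)$,
\begin{align*}
\partial_t\int_\Omega H_\delta(\rho_1(t),\rho_2(s))
+\partial_s\int_\Omega H_\delta(\rho_2(s),\rho_1(t))
&=-\frac1\delta\int_{\{0<|v|<\delta\}}(J_1(t)-J_2(s))\cdot\nabla v\dd x\\
&\le L\int_{\{0<|v|<\delta\}}|a_2(s)|\,|\nabla v|\dd x .
\end{align*}
For the inequality, write
$J_1-J_2=\omega(\rho_1)(a_1-a_2)+(\omega(\rho_1)-\omega(\rho_2))a_2$, and use
$(a_1-a_2)\cdot\nabla v\ge0$ and $|\omega(\rho_1)-\omega(\rho_2)|\le L|v|$. As
$\delta\downarrow0$, the last integral tends to $0$ in $L^1((0,T)^2)$ by dominated
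convergence. Thus $(\partial_t+\partial_s)D\le0$ in distributions. Since $D$ is
continuous, $D(t,t)$ is nonincreasing.
\end{proof}

\begin{coro}\label{unique}
Suppose that $F''>0$ on $(0,\infty)$, or that $d=1$ and $V$ is affine. Then
\eqref{pde} has at most one nondegenerate weak solution.
\end{coro}

\begin{proof}
Two such solutions take values in a compact interval $K\subset(0,\infty)$. If
$F''>0$, apply Proposition \ref{contraction} with $f=F'$, $\omega(r)=r$ and
$L=1/\min_KF''$.

Now let $\Omega=(0,\ell)$ and $V'\equiv\kappa$. We pass to the classical mass
coordinate. For a nondegenerate solution $\rho$, put
$m(t,x)=\int_0^x\rho(t,\cdot)$. Mass is conserved, so $m(t,\cdot)$ maps $[0,\ell]$
onto $[0,1]$, and it is bi-Lipschitz uniformly in $t$. Let $X(t,\cdot)$ be its
inverse, and put $\tilde\rho=-\partial_yX=-1/\rho(t,X)$. Testing \eqref{ce} with
$\psi(x)=\int_x^\ell\varphi$, for arbitrary smooth $\varphi$, shows that
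$m(t)=m(0)+\int_0^tJ$. For $\psi\in C^\infty([0,1])$, the substitution $y=m$
therefore gives
\[
\int_0^1(\tilde\rho(t)-\tilde\rho(0))\,\psi\dd y
=-\int_0^\ell\big[\psi(m(t))-\psi(m(0))\big]\dd x
=-\int_0^t\!\!\int_0^1\frac J\rho(\tau,X)\,\psi'(y)\dd y\dd\tau .
\]
Let $P(r)=rF'(r)-F(r)$. Then $P=F^\star\circ F'$, where the Legendre transform
$F^\star$ is $C^1$ on $F'((0,\infty))$ and $(F^\star)'(F'(r))=r$. So $P$ is
strictly increasing, and $\partial_xP(\rho)=\rho\,\partial_xF'(\rho)$. With
$f(r)=P(-1/r)$ for $r<0$, this gives
$\partial_yf(\tilde\rho)=(\partial_xF'(\rho))(t,X)$. Thus $\tilde\rho$ solves the
continuity equation on $(0,1)$ with flux $a(\partial_yf(\tilde\rho)+\kappa)$.
Proposition \ref{contraction}, with $\omega\equiv1$, shows that $\rho_0$ determines
$\tilde\rho$. It therefore determines $X=-\int_0^y\tilde\rho$, and so $\rho$.
\end{proof}

\subsection{The main theorems}

\begin{theorem}[Case $V=0$]\label{thm0}
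Assume {\rm(HC)}, {\rm(HF)}, {\rm(H0)} and $V=0$. Then \eqref{pde} has a weak
solution with
\[
\essinf\rho_0\le\rho\le\esssup\rho_0 .
\]
If {\rm(HM)} holds, or if $F''>0$, it is the only nondegenerate weak solution.
\end{theorem}

\begin{proof}
Here (U) holds, $N=\essinf\rho_0>0$ and $M=\esssup\rho_0$. Proposition
\ref{closure} with $\varepsilon=0$ gives the solution. Uniqueness follows from
Corollary \ref{unique}, since (HM) implies $F''>0$ when $d\ge2$ (Proposition
\ref{app}(iii)).
\end{proof}

\begin{theorem}[General case]\label{thmV}
Assume {\rm(HC)}, {\rm(HF)}, {\rm(HV)} and {\rm(H0)}.
\begin{enumerate}
\item[(i)] If {\rm(U)} holds, then \eqref{pde} has a weak solution with
$b(k_--V)\le\rho\le b(k_+-V)$. If {\rm(L)} also holds, this solution is
nondegenerate.
\item[(ii)] There is at most one nondegenerate weak solution in each of the
following cases: $F''>0$; $d\ge2$ and {\rm(HM)} holds; $d=1$ and $V$ is affine.
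\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from Corollary \ref{unique} and Proposition \ref{app}(iii). If
(U) and (L) hold, then $N>0$, and (i) is Proposition \ref{closure} with
$\varepsilon=0$.

Suppose that (U) holds and (L) fails, so that $N=0$. For each
$\varepsilon\in(0,1]$, Proposition \ref{closure} gives a $(0,\varepsilon)$-solution
$(\rho,w)$. Put $r_0=\essinf\rho_0>0$ and
\[
\gamma(s)=\int_{F'(r_0)}^s\frac{\dd\tau}{b(\tau)+\varepsilon},\qquad
\Phi(r)=\int_{r_0}^r\gamma(F'(\tau))\dd\tau\quad(0\le r\le M).
\]
Then $\Phi$ is convex and nonnegative, and
$\Phi\le C_0:=M(F'(M)-F'(r_0))/r_0$ on $[r_0,M]$. The function
$\phi=\gamma(w-V)\in\W$ is a subgradient of $\Phi$ at $\rho$, because
$w-V=F'(\rho)$ where $\rho>0$, and $w-V\le F'(0)$ where $\rho=0$. Since
$(\rho+\varepsilon)\nabla\phi=\nabla(w-V)$, Lemma \ref{chain} gives
\[
\int_{\Omega_T}a(\nabla w)\cdot\nabla(w-V)
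\le\int_\Omega\Phi(\rho_0)\le C_0|\Omega| .
\]
By \eqref{growth} and Young's inequality, $\|\nabla w\|_{L^p(\Omega_T)}$ is bounded
independently of $\varepsilon$. So \eqref{seq} holds with $h_n=0$ and
$\varepsilon_n=1/n$, and Proposition \ref{closure} yields a $(0,0)$-solution.
\end{proof}

\begin{rem}[Neither (U) nor (L) can be omitted]\label{counter}
Take $\Omega=(0,1)$, $c(z)=z^2/2$ and $\rho_0\equiv1$. Each of the following two
examples satisfies every hypothesis of \cite[Theorem 3.12]{A} and contradicts its
conclusion.

\smallskip\noindent
{\bf Case 1: no solution exists.} Let $F(r)=-r/(1+r)$ and $V(x)=2x$. This $F$ is
strictly convex and decreasing, $F(r)/r\to0$ at infinity, and $xF(1/x)=-x/(1+x)$ is
convex. The function $P(r)=rF'(r)-F(r)=r^2/(1+r)^2$ takes values in $[0,1)$. A weak
solution would have $J=\partial_xP(\rho)+2\rho$ and unit mass, so
$\int_0^1J\dd x\ge1$ for a.e.\ $t$. Then \eqref{ce} with $\psi(x)=x$ gives
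\[
0\le\int_0^1x\,\rho(t,x)\dd x\le\tfrac12-t,
\]
which is impossible for $t>1/2$.

\smallskip\noindent
{\bf Case 2: no solution is nondegenerate.} Let $F(r)=r^2$ and $V(x)=6x$, so that
(U) holds. Suppose that $\rho$ is a nondegenerate solution, and put $w=2\rho+6x$.
Lemma \ref{chain} gives $\int_{\Omega_\infty}\rho\,|\partial_xw|^2\le E(\rho_0)$.
As $1/\rho$ is bounded, $\|\partial_xw(t)\|_{L^2(0,1)}<1$ for some $t$. Since
$w(t,1)\ge6$, it follows that $w(t,\cdot)>5$ on $(0,1)$. But conservation of mass
gives $\int_0^1w(t,x)\dd x=5$.
\end{rem}

\section{Appendix}

We prove the three elementary facts used above.

\begin{prop}\label{app}
\begin{enumerate}
\item[(i)] Under {\rm(HC)}, $c^\star$ is convex and $C^1$, $c^\star(0)=0$, and
\eqref{growth} holds.
\item[(ii)] Up to a change of $\rho$ on a null set of times, \eqref{weak} and
\eqref{ce} are equivalent.
\item[(iii)] If $d\ge2$, then {\rm(HF)} and {\rm(HM)} imply that $F''>0$ on
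$(0,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The Legendre transform of a strictly convex superlinear function on $\R^d$ is
finite, convex and $C^1$ \cite[Theorem 26.3 and Corollary 25.5.1]{R}. Since
$c\ge0=c(0)$, we have $c^\star\ge0=c^\star(0)$. The upper bound on $c$ gives
$c^\star(z)\ge\lambda|z|^p-\alpha$. Finally,
$a(z)\cdot z=c^\star(z)+c(a(z))$, and both terms are nonnegative. Hence
$a(z)\cdot z\ge c^\star(z)$ and $|a(z)|\,|z|\ge\beta|a(z)|^q$. The latter gives
$|a(z)|\le(|z|/\beta)^{p-1}$.

(ii) In \eqref{weak} take $\xi=\zeta(t)\psi(x)$, with $\psi$ in a countable subset
of $C^2_c(\R^d)$ that is dense in $W^{1,p}(\Omega)$. This gives \eqref{ce} for all
$\psi$ and all $t$ outside a null set. The right-hand side of \eqref{ce} is
continuous in $t$, so at an exceptional time we may define $\rho(t)$ as the
weak-$\star$ limit along non-exceptional times. Conversely, take
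$\psi=\partial_t\xi(t,\cdot)$ in \eqref{ce}, integrate in $t$, and use Fubini's
theorem.

(iii) With $r=x^{-d}$, the second derivative of $x^dF(x^{-d})$ is
\[
d\,x^{d-2}\big[\,d\,r^2F''(r)-(d-1)\big(rF'(r)-F(r)\big)\big].
\]
It is nonnegative by (HM), and $rF'(r)-F(r)>-F(0)=0$ by strict convexity. Hence
$F''(r)>0$.
\end{proof}

\end{document}
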